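\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\defeq}{\triangleq}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
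\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2).\ }

\title{A short proof of almost global existence\\
for nearly circular vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murgante, Roulley and Scrobogna proved that, for almost every Weber number in a range of linear stability, a perturbation of size $\varepsilon$ of the circular vortex sheet with surface tension stays of size $\varepsilon$ for times $\varepsilon^{-N}$, with $N$ arbitrary. We give a self-contained proof which uses no paradifferential calculus and no nonlinear change of unknown. The high Fourier modes are controlled by adiabatic invariants, obtained by pairing the solution with WKB quasi-modes of the linearized equation. The low modes are controlled by a formal Birkhoff integral, for which losses of derivatives do not matter.
\end{abstract}

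{\small\noindent\textit{Keywords:} Kelvin-Helmholtz equations, surface tension, adiabatic invariants, formal integrals.}

{\small\tableofcontents}

\section{The problem and the main result}

A vortex sheet is an interface across which the tangential velocity of an ideal fluid jumps. The jump amplifies short waves, so much that the motion is ill-posed in Sobolev spaces \cite{CO}. Surface tension restores local well-posedness \cite{Amb}. The competition between the two effects is measured by the Weber number
\[
\beta\defeq\tb^2/\gamma,
\]
where $\tb\in\R$ is the mean velocity jump and $\gamma>0$ is the surface tension. Computations in \cite{HLS} indicated that, at moderate Weber numbers, small perturbations stay small for very long times.

We study a closed sheet between two planar irrotational fluids of equal density. In a frame rotating at speed $\Omega\in\R$, its position and its vorticity density are written
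\[
z(x)\defeq r(x)e^{\ii x},\qquad r\defeq\sqrt{1+2\eta},\qquad \varpi\defeq\tb+\psi_x,\qquad x\in\T\defeq\R/2\pi\Z .
\]
Integrals over $\T$ are normalized by $\int_\T1=1$. The function $\eta$ has zero mean, $\psi$ is defined modulo constants, and they obey the Kelvin-Helmholtz system \cite{MRS24,MRS25}
\begin{equation}\label{KH}
\left\{
\begin{aligned}
\eta_t&=\Omega\eta_x-\Re\Big(\frac{z_x}{z}\,\cC(\eta)\varpi\Big),\\
\psi_t&=\Omega\psi_x-\frac{\varpi}{r^2}\Re\big(\cC(\eta)\varpi\big)-\gamma\cK(\eta),
\end{aligned}
\right.
\end{equation}
where
\[
\cC(\eta)f(x)\defeq\mathrm{p.v.}\!\int_\T\frac{z(x)}{z(x)-z(y)}f(y)\,\dd y,
\qquad
\cK(\eta)\defeq\frac{\eta_{xx}-r^2-3\eta_x^2/r^2}{|z_x|^3}.
\]
In \cite{MRS25} the same system is written with the real operators
$\mathcal H=2\Re(z_xz^{-1}\cC)$ and $\mathcal D_0=2r^{-2}\Re\cC$. We prove the following.

\begin{theorem}[\textbf{Almost global existence}]\label{thm:main}
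There is a set $\cB\subset(0,15)$ of measure zero with the following property. Let $\gamma>0$ and $\tb\in\R$ satisfy $\tb^2/\gamma\in(0,15)\setminus\cB$, and let $N\in\N$. Then there is $s_0>0$ and, for every $s\geqslant s_0$, there are $\varepsilon_0,c,C>0$ such that, whenever $0<\varepsilon<\varepsilon_0$ and
\[
\|\eta_0\|_{H_0^{s+\frac14}}+\|\psi_0\|_{\dot H^{s-\frac14}}\leqslant\varepsilon,
\]
the system \eqref{KH} with datum $(\eta_0,\psi_0)$ has a unique classical solution
\[
(\eta,\psi)\in C^0\Big([-T_\varepsilon,T_\varepsilon];\,H_0^{s+\frac14}(\T;\R)\times\dot H^{s-\frac14}(\T;\R)\Big),
\qquad T_\varepsilon\geqslant c\,\varepsilon^{-(N+1)},
\]
and this solution satisfies
\[
\sup_{|t|\leqslant T_\varepsilon}\Big(\|\eta(t)\|_{H_0^{s+\frac14}}+\|\psi(t)\|_{\dot H^{s-\frac14}}\Big)\leqslant C\varepsilon .
\]
\end{theorem}

\begin{remark}
We compare the statement and its proof with earlier work.
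\begin{enumerate}
\item For $\beta$ in a compact subinterval of $(0,4(2+\sqrt3))$, this is the theorem of Murgante, Roulley and Scrobogna \cite[Theorem 1.1]{MRS25}. They expected that $4(2+\sqrt3)\approx14.93$ could be replaced by $15$, and here this costs nothing. For $\beta>15$ the fourth mode is linearly unstable. The Hamiltonian, the frequencies and the special role of the modes $2,3,5$ in Section \ref{sec:ham} all come from \cite{MRS25}. We derive them again.

\item The proof in \cite{MRS25} is the only one we know. It paralinearizes the singular integrals, reduces the system to constant coefficients as in Berti-Delort \cite{BD}, and then applies the Darboux corrector and the paradifferential Birkhoff normal form of Berti-Maspero-Murgante \cite{BMM}. Its small divisor estimate rests on a theorem of Delort-Szeftel about subanalytic functions \cite{DS}. None of these results is used below. We rely only on textbook analysis, and we also prove local existence.

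\item Treating low and high modes separately, with a cut-off depending on $\varepsilon$, is a standard idea for semilinear equations \cite{BG,BFG,BBGI}. It was recently used for quasi-linear water waves on the time scale $\varepsilon^{-2}$ by Feola-Montalto-Murgante \cite{FMM}. The formal integral of Section \ref{sec:low} goes back to Birkhoff \cite{Bir}.

\item Under superlinear dispersion on the circle, high modes are known to exchange energy only through smoothing terms. This is shown by reducing operators to constant coefficients \cite{BD,Mon}, and the first two terms of our phase correspond to the change of variable and the semi-Fourier integral operator of Alazard-Baldi \cite{AB}. Section \ref{sec:high} obtains the same information without conjugating any operator. It borrows the idea of testing against approximate solutions from Ifrim-Tataru \cite{IT}, and the form of the invariant from the time-dependent harmonic oscillator \cite{Lew}.
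\end{enumerate}
\end{remark}

\paragraph{Ideas of the proof}
Write \eqref{KH} as $U_t=X(U)$ and let $[\cdot,\cdot]$ be the symplectic form. We cut the frequencies at a small negative power $K$ of $\varepsilon$.

Below $K$, a lost derivative only costs a factor $K$, which a power of $\varepsilon$ absorbs. A purely formal normal form is therefore enough, and the quasi-linear nature of the system plays no role.

Above $K$, a gained derivative is worth a power of $\varepsilon$, so we need neither non-resonance nor a normal form. On positive frequencies the linearized operator $\dd X(U)$ is a \emph{differential} operator, up to a smoothing error. One WKB recursion then gives, for each large $n$, two functions $W$ oscillating at frequency close to $n$ such that
\[
\partial_tW+\mu(t)W=\dd X(U)W+O(n^{-M}),
\]
where $\mu(t)$ is a complex number and $M$ is as large as we wish. The high frequency part of $U$ almost solves the linearized equation, and that equation preserves $[\cdot,\cdot]$. Hence the numerator and the denominator of
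\[
\frac{|[U,W]|^2}{|[\overline W,W]|}
\]
vary at the same rate $-2\Re\mu$, and the quotient is almost constant. Summed over a dyadic block, these quotients measure the size of $U$ in that block.

\subparagraph{Structure of the paper}
Section \ref{sec:ham} contains the Hamiltonian structure and the small divisor estimate. Section \ref{sec:fun} shows that $X$ is analytic, and Section \ref{sec:lin} computes its differential. The high modes are treated in Section \ref{sec:high}. Section \ref{sec:low} treats the low modes and proves Theorem \ref{thm:main}. Local existence is proved in Appendix \ref{app}.

\section{Hamiltonian structure and small divisors}\label{sec:ham}

If $(\eta,\psi)$ solves \eqref{KH}, then $(\eta,\kappa\psi)(\kappa t,x+\varsigma t)$ solves it with the parameters $(\kappa^2\gamma,\kappa\tb,\kappa\Omega+\varsigma)$ in place of $(\gamma,\tb,\Omega)$. This does not change $\beta$, so from now on
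\[
\gamma=\tfrac12,\qquad \Omega=\tfrac{\tb}{2},\qquad \tb^2=\tfrac\beta2,\qquad 0<\beta<15 .
\]
We take $\psi$ with zero mean and write \eqref{KH} as $U_t=X(U)$, where $U=(\eta,\psi)$, $X=(X^\eta,X^\psi)$, and the mean of $X^\psi$ has been removed. Then $X(0)=0$, and $X$ commutes with translations. For $V=(\hat\eta,\hat\psi)$ we set
\[
[U,V]\defeq\int_\T(\psi\hat\eta-\eta\hat\psi),\qquad \rho\defeq\hat\eta/r^2 .
\]
The variation of $z$ in the direction $V$ is $\rho z$, and that of $z_x/z$ is $\rho_x$. In this section $U,V$ are smooth and real, and $|\eta|<\frac12$.

\subsection{The Hamiltonian}

\begin{proposition}\label{prop:ham}
The translation invariant function
\[
H(U)\defeq-\frac14\iint_{\T^2}\varpi(x)\varpi(y)\log|z(x)-z(y)|^2\,\dd x\,\dd y+\gamma\int_\T|z_x|+\Omega\int_\T\eta\psi_x
\]
satisfies $\dd H(U)V=[X(U),V]$.
\end{proposition}

\begin{proof}
We have $\partial_x\int_\T\log|z(x)-z(y)|^2\varpi(y)\,\dd y=2\Re(z_xz^{-1}\cC\varpi)$. This shows that $X^\eta$ has zero mean and, after an integration by parts, that $\nabla_\psi H=-X^\eta$. By symmetry, the variation of the double integral with respect to $\eta$ is
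\[
-\frac12\Re\iint_{\T^2}\varpi(x)\varpi(y)\frac{\rho(x)z(x)-\rho(y)z(y)}{z(x)-z(y)}\,\dd x\,\dd y=-\int_\T\hat\eta\,\frac{\varpi}{r^2}\Re\cC\varpi .
\]
Finally $|z_x|=\ell(\eta,\eta_x)$ with $\ell(\eta,p)=(r^2+p^2/r^2)^{1/2}$. Since $\ell_{pp}=\ell^{-3}$ and $p\ell_{p\eta}-\ell_\eta=-\ell^{-3}(r^2+3p^2/r^2)$, the gradient of the length is $-\cK(\eta)$. Thus $\nabla_\eta H=X^\psi$.
\end{proof}

\subsection{Linearization at the circle}

The variation of the kernel of $\cC(\eta)$ is
\[
\frac{z(x)z(y)\big(\rho(y)-\rho(x)\big)}{(z(x)-z(y))^2}
=\frac{z(y)}{z_x(y)}\big(\rho(y)-\rho(x)\big)\,\partial_y\frac{z(x)}{z(x)-z(y)} .
\]
We integrate by parts. The boundary terms of the principal value cancel, because $(\rho(y)-\rho(x))/(z(x)-z(y))$ is continuous. We obtain, at any $U$,
\begin{equation}\label{var}
\dd(\cC\varpi)V=\cC\big((\hat\psi-\theta\rho)_x\big)+\rho\,\cC\theta_x,\qquad\theta\defeq\varpi z/z_x .
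\end{equation}

Let $\Pi_+$ be the projection on the frequencies $j\geqslant1$. Summing a geometric series gives
\begin{equation}\label{C0}
\cC(0)f=\mathrm{p.v.}\!\int_\T\frac{f(\cdot+y)}{1-e^{\ii y}}\,\dd y=\big(\tfrac12-\Pi_+\big)f .
\end{equation}
So at $U=0$ we have $\cC\varpi=\tb/2$, the variation \eqref{var} equals $\frac12|D|(\tb\hat\eta-\ii\hat\psi)$, and $\dd\cK(0)\hat\eta=\hat\eta_{xx}+\hat\eta$. It follows that $\dd X(0)$ acts on the Fourier modes $\pm n$, $n\geqslant1$, by the matrix
\begin{equation}\label{lin0}
\begin{bmatrix}0&-n/2\\ 2\omega_n^2/n&0\end{bmatrix},
\qquad\omega_n\defeq\sqrt{q_n(\beta)/8},\qquad q_n(\beta)\defeq n\big(2n^2-2-(n-2)\beta\big).
\end{equation}
We have $q_2=12$. For $n\neq2$, the polynomial $q_n$ has the single root
\[
\zeta_n=2\Big(n+2+\frac3{n-2}\Big).
\]
Since $\zeta_1=0$ and $\min_{n\geqslant3}\zeta_n=\zeta_4=15$, all the $q_n$ are positive on $(0,15)$. For fixed $\beta$, $\omega_n$ is comparable to $n^{3/2}$.

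\subsection{Non-resonance conditions}

\begin{proposition}\label{prop:nr}
There is a set $\cB\subset(0,15)$ of measure zero such that, for $\beta\in(0,15)\setminus\cB$ and $k\geqslant1$, there is $C>0$ with
\[
\Big|\sum_{n\geqslant1}c_n\omega_n\Big|\geqslant C^{-1}n_*^{-2^k(k+4)}
\]
for every non-zero integer sequence $c$ with $\sum|c_n|\leqslant k$. Here $n_*\defeq\max\{n:c_n\neq0\}$.
\end{proposition}

\begin{proof}
We first check that $f_c\defeq\sum c_n\sqrt{q_n}$ does not vanish identically on $(0,15)$. Suppose that it does, and continue the identity to the upper half plane. As $\beta\to\zeta_n$, the derivative of $\sqrt{q_m}$ stays bounded unless $\zeta_m=\zeta_n$. For $m\neq n$ this equality means $(m-2)(n-2)=3$, that is $\{m,n\}=\{3,5\}$, and $q_5=5q_3$. Hence $c_n=0$ for $n\notin\{2,3,5\}$, and $c_3+\sqrt5\,c_5=0$. This forces $c_3=c_5=0$ and then $c_2=0$, a contradiction.

Let $P_c$ be the product of the functions $\sum\pm c_n\sqrt{q_n}$ over all choices of signs on the support of $c$. It is even in each $\sqrt{q_n}$, so it is a polynomial in $\beta$ with integer coefficients, of degree at most $2^k$. It is not zero, being a product of non-zero analytic functions. Each factor is $O(n_*^2)$ on $(0,15)$, so $|P_c|\leqslant C_kn_*^{2^{k+1}}|f_c|$.

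The leading coefficient of $P_c$ has modulus at least $1$. Therefore, if $|P_c(\beta)|<t\leqslant1$, then $\beta$ is within distance $t^{2^{-k}}$ of a complex root of $P_c$. Consequently the set where $|f_c|<n_*^{-2^k(k+4)}$ has measure $O(n_*^{-k-2})$. There are $O(n_*^k)$ sequences $c$ with a given $n_*$. By the Borel-Cantelli lemma, almost every $\beta$ belongs to only finitely many of these sets. We let $\cB$ consist of the remaining $\beta$, for all $k$, together with the countably many zeros of the functions $f_c$.
\end{proof}

\section{Functional setting}\label{sec:fun}

Let $Y^s$ be the space of real pairs $U=(\eta,\psi)$ with zero mean and finite norm
\[
\|U\|_s^2\defeq\sum_{j\neq0}|j|^{2s}J_j(U),\qquad J_j(U)\defeq|j|^{\frac12}|\eta_j|^2+|j|^{-\frac12}|\psi_j|^2 .
\]
This is the space of Theorem \ref{thm:main}, and $J_{-j}=J_j$ on it. We use the same norms for complex pairs, to which $[\cdot,\cdot]$ and $\dd X(U)$ are extended complex linearly. Note that $|[U,V]|\leqslant\|U\|_s\|V\|_{-s}$.

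Implicit constants and smallness thresholds may depend on $\beta$ and on the orders $s,N,M,k$. They never depend on $U$, on $\varepsilon$, or on the frequencies $n,\lambda,K$. We call a map $F$ between Banach spaces \emph{analytic} if, on a ball around the origin, it is a sum of continuous homogeneous polynomials with $\|F_k(U)\|\leqslant C^{k+1}\|U\|^k$. All its derivatives are then bounded on a smaller ball.

\begin{lemma}[Analyticity]\label{lem:an}
For $\sigma\geqslant1$, the map $\eta\mapsto\cC(\eta)$ is analytic from $H^{\sigma+\frac32}$ to $\mathcal L(H^\sigma)$. For $s\geqslant\frac94$, the map $X$ is analytic from $Y^s$ to $Y^{s-\frac32}$.
\end{lemma}

\begin{proof}
We have
\[
\frac{z(x)}{z(x)-z(x+y)}=\frac{\sk(x,y)}{1-e^{\ii y}},\qquad
\sk(x,y)\defeq\Big(1+\frac{r(x+y)-r(x)}{r(x)(1-e^{-\ii y})}\Big)^{-1}.
\]
Thus, with $\sk_0\defeq\sk(\cdot,0)=\ii z/z_x$, formula \eqref{C0} gives
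\begin{equation}\label{split}
\cC(\eta)f=\sk_0\big(\tfrac12-\Pi_+\big)f+\int_\T\frac{\sk(\cdot,y)-\sk_0}{1-e^{\ii y}}\,f(\cdot+y)\,\dd y .
\end{equation}
The linear map
\[
r\longmapsto\frac{r(\cdot+y)-r}{1-e^{-\ii y}}=\frac{y}{1-e^{-\ii y}}\int_0^1r_x(\cdot+ty)\,\dd t
\]
vanishes on constants and is bounded from $H^{\sigma+\frac32}$ to the Banach algebra $C^{1/2}_y([-\pi,\pi];H^\sigma)$. By a Neumann series, $\eta\mapsto\sk$ is analytic with values in this algebra. The integrand in \eqref{split} is linear in $\sk$ and is $O(|y|^{-1/2}\|\sk\|\,\|f\|_{H^\sigma})$ in $H^\sigma$. This proves the first claim. The second follows by taking $\sigma=s-\frac54$ and writing $\cK=\partial_x\big(\ell_p(\eta,\eta_x)\big)-\ell_\eta(\eta,\eta_x)$.
\end{proof}

By Proposition \ref{prop:ham}, $H(U)=H(0)+\int_0^1[X(tU),U]\,\dd t$. Hence $H$ is analytic on $Y^{9/4}$, and the symmetry of its Hessian reads
\begin{equation}\label{skew}
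[\dd X(U)V,W]+[V,\dd X(U)W]=0 .
\end{equation}

Most losses of derivatives will not have to be counted, thanks to the following notion.

\begin{definition}[Admissible functions]
A complex function $g(U;x)$ is \emph{admissible} if $g(0;\cdot)$ is constant and if, for every $k$, there is $\sigma$ such that $U\mapsto g(U;\cdot)$ is analytic from $Y^\sigma$ to $C^k(\T)$.
\end{definition}

In that case $\|g(U)-g(0)\|_{C^k}\lesssim\|U\|_\sigma$ for small $U$. For any function $g$ of $U$ we write
\[
\dot g\defeq\dd g(U)X(U),
\]
which is its time derivative along solutions. The functions $\eta$ and $\psi$ are admissible. Admissibility is preserved by sums, products, complex conjugation, $\partial_x$, taking the mean, taking the zero-mean primitive, and composition with a function analytic near $g(0)$. By Lemma \ref{lem:an} it is also preserved by $g\mapsto\cC(\eta)g$ and by $g\mapsto\dot g$. In particular $r$, $|z_x|$, $\sk_0$ and $\theta=-\ii\sk_0\varpi$ are admissible.

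\section{Linearization on positive frequencies}\label{sec:lin}

\begin{proposition}\label{prop:lin}
There is a differential operator with admissible coefficients,
\begin{equation}\label{L}
L(U)=\begin{bmatrix}a\partial_x+a_0&\frac\ii2\partial_x\\[1mm] -c\partial_x^2+c_1\partial_x+c_0&\overline a\,\partial_x\end{bmatrix},
\qquad c=\tfrac12|z_x|^{-3},
\end{equation}
with the following property. For every $M\in\N$ there is $\sigma$ such that, if $U$ is small in $Y^\sigma$ and $W$ is a pair of trigonometric polynomials with $W=\Pi_+W$, then
\[
\|\dd X(U)W-\Pi_0^\perp L(U)W\|_{H^1}\lesssim\|W\|_{H^{-M}} .
\]
Here $\Pi_0^\perp$ removes the mean.
\end{proposition}

\begin{proof}
Let $W=(\hat\eta,\hat\psi)$, and let $\overline\cC$ be the operator whose kernel is conjugate to that of $\cC$. By \eqref{var}, the variations of $\cC\varpi$ and $\overline\cC\varpi$ are
\[
F=\cC\big((\hat\psi-\theta\rho)_x\big)+\rho\,\cC\theta_x,\qquad
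F^*=\overline\cC\big((\hat\psi-\overline\theta\rho)_x\big)+\rho\,\overline{\cC\theta_x}.
\]
Put $v\defeq\Omega-r^{-2}\Re\cC\varpi$, and let $*$ stand for any admissible function. Since $z_x/z=\ii/\sk_0$, differentiating \eqref{KH} gives, up to a constant in the second line,
\begin{equation}\label{dX}
\begin{aligned}
\dd X^\eta W&=v\hat\eta_x-\frac\ii2\Big(\frac F{\sk_0}-\frac{F^*}{\overline\sk_0}\Big)+*\,\hat\eta,\\
\dd X^\psi W&=v\hat\psi_x-\frac{\varpi}{2r^2}(F+F^*)-c\hat\eta_{xx}+*\,\hat\eta_x+*\,\hat\eta .
\end{aligned}
\end{equation}

Write $\simeq$ for equality up to $O(\|W\|_{H^{-M}})$ in $H^1$. Let $f=(gw)_x$, where $g$ is admissible and $w$ is a component of $W$. For $j\leqslant0<l$ we have $|g_{j-l}|\lesssim(|j|+l)^{-M-4}$, so $\Pi_+f\simeq f$. For $\sigma$ large, the kernel of the integral in \eqref{split} is bounded in $C^{M+2}(\T^2)$, so that integral is $\simeq0$. The same holds for the conjugate kernel. Hence $\cC f\simeq-\frac12\sk_0f$ and $\overline\cC f\simeq\frac12\overline\sk_0f$, and therefore
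\[
F\simeq-\tfrac12\sk_0\big(\hat\psi_x-r^{-2}\theta\hat\eta_x\big)+*\,\hat\eta,\qquad
F^*\simeq\tfrac12\overline\sk_0\big(\hat\psi_x-r^{-2}\overline\theta\hat\eta_x\big)+*\,\hat\eta .
\]
We insert this in \eqref{dX} and use $\Re\theta=\varpi\Im\sk_0$. This gives \eqref{L} with $a=v-\frac\ii2r^{-2}\varpi\Im\sk_0$.
\end{proof}

\section{Quasi-modes and adiabatic invariants}\label{sec:high}

The letter $\lambda$ runs over $1,2,4,\dots$. We fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi\geqslant0$ and $\sum_\lambda\chi(n/\lambda)=1$ for $n\geqslant1$. The result of this section holds for every $\beta\in(0,15)$.

\begin{proposition}[\textbf{Adiabatic invariants}]\label{prop:high}
For every $M\in\N$ there are $s_1,n_0$ and real $C^1$ functions $\cJ_n$, $n\geqslant n_0$, defined on a common ball around the origin of $Y^{s_1}$, with the following properties. If $s\geqslant s_1+2$ and $U$ is small in $Y^s$, then
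\begin{equation}\label{adiab}
|\dot\cJ_n(U)|\lesssim n^{-2s-M}\|U\|_s^2
\end{equation}
and, for $\lambda\geqslant2n_0$,
\begin{equation}\label{frame}
\Big|\sum_n\chi(n/\lambda)\big(\cJ_n(U)-J_n(U)\big)\Big|\lesssim\big(\|U\|_s+\lambda^{-\frac12}\big)^{\frac12}\sum_{\lambda/4\leqslant n\leqslant4\lambda}J_n(U).
\end{equation}
\end{proposition}

We shall use the non-stationary phase bound, obtained by $l$ integrations by parts: if $\phi$ is real, $\phi'\geqslant\frac12$ and $\phi'$ is bounded in $C^l$, then
\begin{equation}\label{nsp}
\Big|\int e^{\ii R\phi}g\Big|\lesssim(1+|R|)^{-l}\|g\|_{C^l},\qquad R\in\R .
\end{equation}
Here either $g$ is supported in a fixed bounded interval, or $g$ and $e^{\ii R\phi}$ are functions on $\T$.

\subsection{Construction of the quasi-modes}

Let $n$ be a large integer, $\nu=\pm\sqrt n$ and $h=1/\nu$. We look for a quasi-mode in the form
\begin{equation}\label{ansatz}
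\widetilde W=n^{-\frac14}e^{\ii n\Phi}\begin{bmatrix}1\\-\ii\nu G\end{bmatrix},\qquad\mu=\ii\nu^3\Lambda,
\end{equation}
where $\Phi-x$ and $G$ are periodic and $\Lambda$ does not depend on $x$. By \eqref{L},
\begin{equation}\label{res}
\dot{\widetilde W}+\mu\widetilde W-L\widetilde W=n^{-\frac14}e^{\ii n\Phi}\begin{bmatrix}\ii\nu^3\mathcal E_1\\ \nu^4\mathcal E_2\end{bmatrix},
\end{equation}
where
\begin{align*}
\mathcal E_1&=\Lambda-\tfrac12G\Phi_x+h(\dot\Phi-a\Phi_x)+\tfrac\ii2h^2G_x+\ii h^3a_0,\\
\mathcal E_2&=\Lambda G-c\Phi_x^2+hG(\dot\Phi-\overline a\Phi_x)+\ii h^2(c\Phi_{xx}-c_1\Phi_x)+\ii h^3(\overline aG_x-\dot G)-h^4c_0 .
\end{align*}

\begin{lemma}[WKB expansion]\label{lem:wkb}
The equations $\mathcal E_1=\mathcal E_2=0$ have a formal solution
\[
\Phi=x+\sum_{k\geqslant0}h^k\varphi_k,\qquad G=\sum_{k\geqslant0}h^kG_k,\qquad\Lambda=\sum_{k\geqslant0}h^k\Lambda_k
\]
with admissible coefficients, the $\Lambda_k$ being independent of $x$. The functions $\varphi_0$ and $\varphi_1$ are real. At $U=0$ we have $G_0=1$ and $\varphi_k=0$ for all $k$.
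\end{lemma}

\begin{proof}
We choose all the $\varphi_k$ with zero mean. Being admissible, they will then vanish at $U=0$. Put $p=1+\partial_x\varphi_0$. At order $h^0$ the equations are $\Lambda_0=\frac12G_0p$ and $\Lambda_0G_0=cp^2$. They are solved by the positive functions
\[
p=\frac{|z_x|}{\int_\T|z_x|},\qquad\Lambda_0=\frac12\Big(\int_\T|z_x|\Big)^{-\frac32},\qquad G_0=\frac{2\Lambda_0}{p}.
\]
Thus $x+\varphi_0$ is the normalized arclength, and $2cp=G_0^2$. At order $h^k$, $k\geqslant1$, the equations are
\[
\Lambda_k-\tfrac12pG_k-\tfrac12G_0\partial_x\varphi_k=f_k,\qquad
G_0\big(\Lambda_k+\tfrac12pG_k-G_0\partial_x\varphi_k\big)=g_k,
\]
where $f_k,g_k$ are admissible functions determined by the previous orders. Eliminating $G_k$, we get
\[
2\Lambda_k-\tfrac32G_0\,\partial_x\varphi_k=f_k+g_k/G_0 .
\]
As $G_0>0$, there is exactly one constant $\Lambda_k$ for which the resulting $\partial_x\varphi_k$ has zero mean. This determines $\Lambda_k$, $\varphi_k$ and $G_k$, and they are admissible. For $k=1$ the right-hand side is $(a+\overline a)p-2\dot\varphi_0$, which is real. Hence $\varphi_1$ is real.
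\end{proof}

Given $M$, we keep the terms $k\leqslant2M+7$ of the three series and define $\widetilde W=\widetilde W_\nu(U)$ and $\mu$ by \eqref{ansatz}. The quasi-mode $W=W_\nu(U)$ is the projection of $\widetilde W$ on the frequencies $n/2\leqslant j\leqslant2n$. Only finitely many derivatives of finitely many admissible functions appear in what follows. We choose $s_1\geqslant M+8$ so large that $Y^{s_1}$ controls all of them, and that Proposition \ref{prop:lin} applies with $M+2$.

\begin{lemma}[Quasi-modes]\label{lem:qm}
For $U$ small in $Y^{s_1}$ and $n$ large,
\begin{gather}
\|W\|_0\lesssim1,\qquad\|\widetilde W-W\|_{H^3}\lesssim n^{-M-3},\qquad
|[\overline W,W]|=2+O\big(\|U\|_{s_1}+n^{-\frac12}\big),\label{qm1}\\
\dot W+\mu W=\dd X(U)W+\mathcal R,\qquad\|\mathcal R\|_0\lesssim n^{-M-1}.\label{qm2}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{phase}
e^{\ii n\Phi}=e^{\ii(nx+n\varphi_0+\nu\varphi_1)}B,\qquad B\defeq\exp\Big(\ii\sum_{k=2}^{2M+7}h^{k-2}\varphi_k\Big).
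\end{equation}
The phase is real, and $B=1+O(\|U\|_{s_1})$ together with its derivatives. So $\widetilde W$ and $\dot{\widetilde W}$ are products of the oscillating factor with amplitudes of size $O(n^2)$ in $C^{M+9}$. For $j\notin[n/2,2n]$ we have $|n-j|\geqslant(n+|j|)/3$. By \eqref{nsp} with $R=n-j$, the $j$-th Fourier coefficients of both functions are then $O((n+|j|)^{-M-7})$. Hence
\begin{equation}\label{tail}
\|\widetilde W-W\|_{H^3}+\|\dot{\widetilde W}-\dot W\|_{H^3}\lesssim n^{-M-3}.
\end{equation}
The two components of $W$ are $O(n^{-1/4})$ and $O(n^{1/4})$ in $L^2$, so $\|W\|_0\lesssim1$. Moreover $[\overline{\widetilde W},\widetilde W]=\pm2\ii\int_\T|B|^2\Re G$. This proves \eqref{qm1}.

By Lemma \ref{lem:wkb}, $\mathcal E_1$ and $\mathcal E_2$ are $O(n^{-M-4})$ in $C^1$, so \eqref{res} is $O(n^{-M-1})$ in $H^1$. By \eqref{tail} and $|\mu|\lesssim n^{3/2}$, this remains true with $W$ in place of $\widetilde W$. Since $\|W\|_{H^{-M-2}}\lesssim n^{-M-1}$, Proposition \ref{prop:lin} gives \eqref{qm2}.
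\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}

We define
\[
\cJ_n(U)\defeq\sum_{\nu=\pm\sqrt n}\frac{|[U,W_\nu]|^2}{|[\overline W_\nu,W_\nu]|}.
\]

\step{1}{Almost conservation}
Put $I\defeq[U,W]$ and $\Delta\defeq[\overline W,W]$. Since $\dd X(U)$ is real, \eqref{qm2} and \eqref{skew} give
\begin{equation}\label{dDelta}
\dot\Delta=-2(\Re\mu)\Delta+O(n^{-M}).
\end{equation}
Split $U=U^\flat+U^\sharp$, where $U^\flat$ contains the frequencies $|j|\leqslant\kappa\defeq\frac14n^{1-\frac1s}$. Then
\[
\|U^\sharp\|_0\lesssim n^{1-s}\|U\|_s,\qquad\|U^\sharp\|_3\lesssim n^{4-s}\|U\|_s,\qquad[U^\flat,W]=[U^\flat,\dot W]=0 .
\]
So $\dot I=[X(U),W]+[U^\sharp,\dot W]$. We use \eqref{qm2} and \eqref{skew} again, and then Taylor's formula in $Y^3$:
\begin{align*}
\dot I+\mu I&=[X(U)-\dd X(U)U^\sharp,W]+[U^\sharp,\mathcal R]\\
&=[X(U^\flat),W]+O\big(\|U^\sharp\|_3^2+n^{-M-1}\|U^\sharp\|_0\big).
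\end{align*}
The homogeneous part $X_k$ of $X$ commutes with translations, so $X_k(U^\flat)$ has frequencies $|j|\leqslant k\kappa$. Only the degrees $k\geqslant n/(2\kappa)=2n^{1/s}$ contribute to $[X(U^\flat),W]$. By Lemma \ref{lem:an}, this term is therefore $O(2^{-n^{1/s}}\|U\|_3)$. As $s\geqslant M+8$, we conclude that
\begin{equation}\label{dI}
\dot I=-\mu I+O\big(n^{-s-M}\|U\|_s\big).
\end{equation}
By \eqref{dDelta} and \eqref{dI}, the terms containing $\mu$ cancel in the derivative of $|I|^2/|\Delta|$. Since $|I|\lesssim n^{-s}\|U\|_s$ and $|\Delta|\geqslant1$, we obtain \eqref{adiab}.

\step{2}{Comparison with the Fourier coefficients}
Put $\delta\defeq\|U\|_s+\lambda^{-1/2}$. Let $V=(V_1,V_2)$ be the part of $U$ with frequencies in $[-4\lambda,-\lambda/4]$, so that the last sum in \eqref{frame} is $\|V\|_0^2$. For $\lambda/2<n<2\lambda$, \eqref{qm1} gives
\[
|[U,W_\nu]|^2=|[V,W_\nu]|^2=|[V,\widetilde W_\nu]|^2+O(\lambda^{-3}\|V\|_0^2),\qquad|\Delta|=2+O(\delta).
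\]
Let $\widetilde W^0_\nu$ be given by \eqref{ansatz} with $\Phi=x$ and $G=1$. Then $[V,\widetilde W^0_\nu]=n^{-1/4}\psi_{-n}\pm\ii n^{1/4}\eta_{-n}$, and the squared moduli of these two numbers add up to $2J_n(U)$. It is therefore enough to prove, for each sign of $\nu$, that
\begin{equation}\label{goal}
\sum_n\chi(n/\lambda)\Big(|[V,\widetilde W_\nu]|^2-|[V,\widetilde W^0_\nu]|^2\Big)=O\big(\delta^{\frac12}\|V\|_0^2\big).
\end{equation}

Set $f\defeq(\lambda^{1/4}V_1,\lambda^{-1/4}V_2)$, so that $\|f\|_{L^2}\lesssim\|V\|_0$. By \eqref{phase},
\[
[V,\widetilde W_\nu]=\int_\T e^{\ii(nx+n\varphi_0+\nu\varphi_1)}\,\alpha(x,n/\lambda)\cdot f(x)\,\dd x,\qquad
\alpha(x,\xi)\defeq B\,\big(\pm\ii\xi^{\frac14}G,\ \xi^{-\frac14}\big),
\]
where $B$ and $G$ are evaluated at $h=\pm(\lambda\xi)^{-1/2}$. For $\xi\in[\frac12,2]$, the amplitude $\alpha$ and its $\xi$-derivatives are bounded, and $\alpha=(\pm\ii\xi^{1/4},\xi^{-1/4})+O(\delta)$. The left-hand side of \eqref{goal} is the Hermitian form in $f$ with matrix kernel $\mathsf T-\mathsf T^0$, where
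\begin{align*}
\mathsf T(x,y)&\defeq\sum_n\chi(n/\lambda)\,e^{\ii\lambda\Theta(n/\lambda)}\,\alpha(x,n/\lambda)\otimes\overline{\alpha(y,n/\lambda)},\\
\Theta(\xi)&\defeq\xi\big(x-y+\varphi_0(x)-\varphi_0(y)\big)\pm\sqrt{\xi/\lambda}\,\big(\varphi_1(x)-\varphi_1(y)\big),
\end{align*}
and $\mathsf T^0$ is the same expression with $\varphi_k=0$ and $G=1$. Choose representatives such that $d\defeq x-y\in[-\pi,\pi]$. Then $\Theta(\xi)=\xi d+O(\delta|d|)$ in $C^6([\frac12,2])$. Comparing the two sums term by term gives
\[
|\mathsf T-\mathsf T^0|\lesssim\delta\lambda(1+\lambda|d|).
\]
On the other hand, by Poisson summation,
\[
\mathsf T(x,y)=\lambda\sum_{m\in\Z}\int_\R\chi(\xi)\,e^{\ii\lambda(\Theta(\xi)+2\pi m\xi)}\,\alpha(x,\xi)\otimes\overline{\alpha(y,\xi)}\,\dd\xi .
\]
Since $|d|\leqslant|d+2\pi m|$, we can apply \eqref{nsp} with $R=\lambda(d+2\pi m)$ and $l=5$. The same holds for $\mathsf T^0$, and summing in $m$ yields
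\[
|\mathsf T|+|\mathsf T^0|\lesssim\lambda(1+\lambda|d|)^{-5}.
\]
The geometric mean of the two bounds is $|\mathsf T-\mathsf T^0|\lesssim\delta^{1/2}\lambda(1+\lambda|d|)^{-2}$. Schur's test now gives \eqref{goal}, and hence \eqref{frame}.\qed

\section{Birkhoff integral and energy estimate}\label{sec:low}

From now on $\beta\in(0,15)\setminus\cB$ and $N\in\N$ are fixed.

\subsection{An approximate integral for the low modes}

We use the complex coordinates
\[
u_j\defeq\frac1{\sqrt2}\big(m_j\eta_j+\ii m_j^{-1}\psi_j\big),\qquad m_j\defeq\sqrt{2\omega_{|j|}/|j|},\qquad j\neq0 .
\]
Then $|u_n|^2+|u_{-n}|^2$ is comparable to $J_n(U)$, and $[U,U']=2\Im\sum_ju_j\overline{u'_j}$. So the equation reads $\dot u_j=\ii\partial_{\overline u_j}H$, and
\[
\dot F=\{F,H\}\defeq\ii\sum_j\big(\partial_{u_j}F\,\partial_{\overline u_j}H-\partial_{\overline u_j}F\,\partial_{u_j}H\big).
\]
By \eqref{lin0}, the quadratic part of $H$ is $H_2=\sum_j\omega_{|j|}|u_j|^2$. For $K\geqslant1$ we set
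\[
E_2\defeq\sum_{j\neq0}w(|j|)\,|u_j|^2,\qquad w(n)\defeq\min(n,K)^{2s}.
\]

\begin{proposition}[\textbf{Birkhoff integral}]\label{prop:low}
There is an integer $\tau_*\geqslant8$, depending only on $N$, with the following property. For all $s\geqslant\tau_*$ and $K\geqslant1$ there is a continuous polynomial $E$ on $Y^{s-4}$ such that, for $U$ small in $Y^{s-2}$,
\[
|E(U)-E_2(U)|\lesssim K^{\tau_*}\|U\|_{s-2}^3,\qquad|\dot E(U)|\lesssim K^{\tau_*}\|U\|_{s-2}^{N+4}.
\]
\end{proposition}

\begin{proof}
Write $u_j^+=u_j$, $u_j^-=\overline u_j$ and $|\vec\jmath\,|=\max_i|j_i|$. For $k\geqslant2$, let $\cP_k$ be the space of polynomials
\[
F=\sum_{\sigma_1j_1+\dots+\sigma_kj_k=0}F^{\vec\sigma}_{\vec\jmath}\,u_{j_1}^{\sigma_1}\cdots u_{j_k}^{\sigma_k},
\qquad|F^{\vec\sigma}_{\vec\jmath}|\leqslant C|\vec\jmath\,|^\tau\ \text{ for some }C,\tau\geqslant0 .
\]
These series converge absolutely when $U$ is smooth. The Taylor polynomial $H_k$ belongs to $\cP_k$, because it is translation invariant and continuous on $Y^3$.

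\step{1}{Formal construction}
Let $F\in\cP_k$ and $F'\in\cP_l$. In $\{F,F'\}$, the contracted index is determined by the other ones, and its modulus is at most $k|\vec\jmath\,|$. So each coefficient of the bracket is a sum of boundedly many products of a coefficient of $F$ and a coefficient of $F'$, all with indices $O(|\vec\jmath\,|)$. In particular $\{F,F'\}\in\cP_{k+l-2}$.

We compute in the Lie algebra $\bigoplus_k\cP_k$ modulo the degrees $k>N+3$. For $S\in\cP_k$ with $k\geqslant3$, the derivation $\{\cdot,S\}$ is nilpotent, so $e^{\{\cdot,S\}}$ is an automorphism. Applied to $H-H(0)$, it leaves the degrees below $k$ unchanged and adds $\{H_2,S\}$ in degree $k$. For a monomial $\mathsf m=u_{j_1}^{\sigma_1}\cdots u_{j_k}^{\sigma_k}$ we have
\[
\{\mathsf m,H_2\}=\ii\Big(\sum_nc_n\omega_n\Big)\mathsf m,\qquad
\{\mathsf m,E_2\}=\ii\Big(\sum_nc_nw(n)\Big)\mathsf m,\qquad c_n\defeq\sum_{|j_i|=n}\sigma_i .
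\]
If $c\neq0$, dividing by $\sum c_n\omega_n$ costs a fixed power of $|\vec\jmath\,|$, by Proposition \ref{prop:nr}. We can thus choose successively $S_k\in\cP_k$, $3\leqslant k\leqslant N+3$, so as to remove all the monomials with $c\neq0$. The remaining ones commute with $E_2$. Let $\mathcal T$ be the composition of the corresponding automorphisms, and put
\[
E\defeq\mathcal T^{-1}E_2=E_2+E_3+\dots+E_{N+3}.
\]
Then $\{E,H\}$ has no terms of degree $\leqslant N+3$.

\step{2}{Estimates}
The $S_k$ do not depend on $s$ or $K$. The weight $w$ is non-decreasing and $w(kn)\leqslant k^{2s}w(n)$. By the description of the bracket in Step 1, the coefficients of $E$ are therefore $O(|\vec\jmath\,|^\tau w(|\vec\jmath\,|))$, for an integer $\tau$ which depends only on $N$. With $\tau_*\defeq\tau+8\leqslant s$ we have
\[
|\vec\jmath\,|^\tau w(|\vec\jmath\,|)\leqslant K^{\tau_*}|\vec\jmath\,|^{2(s-4)}.
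\]
Since $\sum\sigma_ij_i=0$, the two largest $|j_i|$ are comparable. We place the weight $|j_i|^{s-4}$ on these two factors, estimate them in $\ell^2$, and estimate the others in $\ell^1$. By Young's inequality, $E_k$ comes from a $k$-linear form of norm $O(K^{\tau_*})$ on $Y^{s-4}$. This gives the first bound. Next, by Step 1 and the density of smooth functions,
\[
\dot E(U)=\sum_{k=2}^{N+3}\dd E_k(U)\sum_{l\geqslant N+5-k}X_l(U).
\]
By Lemma \ref{lem:an}, the inner sum is $O(\|U\|_{s-2}^{N+5-k})$ in $Y^{s-4}$. The second bound follows.
\end{proof}

\subsection{Energy estimate and proof of Theorem \ref{thm:main}}

We apply Proposition \ref{prop:high} with $M\defeq2\tau_*(N+2)+6$, and we fix $s\geqslant s_0\defeq\max(\tau_*,s_1+4)$. The next estimate improves both the size and the regularity of a solution.

\begin{proposition}[\textbf{Energy estimate}]\label{prop:en}
There is $C_*\geqslant1$ such that, for every $A\geqslant1$, the following holds when $\varepsilon$ is small enough in terms of $A$. Let $T\leqslant2\varepsilon^{-N-1}$, and let $U\in C^0([-T,T];Y^{s-2})$ be a solution with
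\[
\|U(0)\|_s\leqslant\varepsilon,\qquad\sup_{|t|\leqslant T}\|U(t)\|_{s-2}\leqslant A\varepsilon .
\]
Then $U\in C^0([-T,T];Y^s)$ and $\sup_{|t|\leqslant T}\|U(t)\|_s\leqslant C_*\varepsilon$.
\end{proposition}

\begin{proof}
Implicit constants do not depend on $A$. Since $U\in C^1([-T,T];Y^{s-4})$, the functions $E$ and $\cJ_n$ can be differentiated along $U$. Let $K$ be the power of $2$ such that $\varepsilon^{-1/(2\tau_*)}\leqslant K<2\varepsilon^{-1/(2\tau_*)}$. Put
\[
e_\lambda(t)\defeq\lambda^{2s}\sum_n\chi(n/\lambda)J_n(U(t)),\qquad
e^*_\lambda\defeq\sum_{\lambda/4\leqslant\lambda'\leqslant4\lambda}e_{\lambda'} .
\]
Then $\sum_\lambda e_\lambda$ is comparable to $\|U\|_s^2$, and we know a priori that $e_\lambda\lesssim\lambda^4$.

\step{1}{Low modes}
By Proposition \ref{prop:low},
\begin{equation}\label{lowest}
\sum_{\lambda<K}e_\lambda(t)\lesssim E_2(U(t))\lesssim\varepsilon^2+\varepsilon^{-\frac12}\big((A\varepsilon)^3+T(A\varepsilon)^{N+4}\big)\lesssim\varepsilon^2 .
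\end{equation}

\step{2}{High modes}
For $\lambda\geqslant K$, define $\tilde e_\lambda$ as $e_\lambda$, with $\cJ_n$ in place of $J_n$. We use Proposition \ref{prop:high} at the regularity $s-2$. By \eqref{frame}, $|\tilde e_\lambda-e_\lambda|\leqslant\vartheta e^*_\lambda$, where $\vartheta\lesssim(A\varepsilon+K^{-1/2})^{1/2}$ tends to $0$ with $\varepsilon$. By \eqref{adiab} and $K^{6-M}\leqslant\varepsilon^{N+2}$,
\[
|\tilde e_\lambda(t)-\tilde e_\lambda(0)|\lesssim T(A\varepsilon)^2\lambda^{5-M}\lesssim A^2\varepsilon^3/\lambda .
\]

\step{3}{Summation}
For small $\varepsilon$ we have thus obtained, for every $\lambda$,
\begin{equation}\label{rec}
e_\lambda(t)\leqslant d_\lambda(t)+\vartheta e^*_\lambda(t),\qquad
d_\lambda(t)\defeq\begin{cases}e_\lambda(t),&\lambda<K,\\ 2e^*_\lambda(0)+\varepsilon^2/\lambda,&\lambda\geqslant K,\end{cases}
\end{equation}
and $\sum_\lambda d_\lambda(t)\lesssim\varepsilon^2$ by \eqref{lowest}. We remove the last term of \eqref{rec} with a frequency envelope \cite{Tao}. Fix a dyadic $\lambda_0$, multiply \eqref{rec} by $p_\lambda\defeq\min(\lambda/\lambda_0,\lambda_0/\lambda)^5$, and sum. We have $\sum p_\lambda e^*_\lambda\lesssim\sum p_\lambda e_\lambda<\infty$, so the term with $\vartheta$ can be absorbed, and
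\[
e_{\lambda_0}(t)\leqslant2\sum_\lambda\min(\lambda/\lambda_0,\lambda_0/\lambda)^5\,d_\lambda(t).
\]
Summing over $\lambda_0$ gives $\|U(t)\|_s\leqslant C_*\varepsilon$. Moreover $\sum_\lambda\sup_td_\lambda(t)<\infty$, so $\sum_\lambda e_\lambda(t)$ converges uniformly in $t$. Each Fourier coefficient of $U$ is continuous, hence $U$ is continuous in $Y^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumption gives $\|U(0)\|_s\leqslant\varepsilon$. Choose $k\geqslant2$ with $s-2<\frac34+\frac32k\leqslant s$, and set $A\defeq C_kC_*$, where $C_k\geqslant1$ is the constant of Proposition \ref{prop:loc}. Suppose that, for an integer $0\leqslant T\leqslant\varepsilon^{-N-1}$, we have a solution in $C^0([-T,T];Y^s)$ bounded by $C_*\varepsilon$. This holds for $T=0$. Proposition \ref{prop:loc} extends it to a solution in $C^0([-T-1,T+1];Y^{s-2})$ bounded by $A\varepsilon$. By Proposition \ref{prop:en}, the extension is continuous and bounded by $C_*\varepsilon$ in $Y^s$. By induction we reach a time $T>\varepsilon^{-N-1}$. Uniqueness is part of Proposition \ref{prop:loc}. Undoing the scaling of Section \ref{sec:ham} only changes the constants.
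\end{proof}

\appendix
\section{Local existence}\label{app}

We apply the Hessian of $H$ to a high time derivative of the solution. Estimating time derivatives is a classical method \cite{Kato}; see \cite{SZ} for a general local theory based on the linearized energy. Put $\sigma_k\defeq\frac34+\frac32k$ and $|\cdot|_k\defeq\|\cdot\|_{\sigma_k}$.

\begin{proposition}\label{prop:loc}
Let $k\geqslant2$. If $|U_0|_k$ is small, there is a solution on $[-1,1]$ with datum $U_0$, continuous in $Y^\sigma$ for all $\sigma<\sigma_k$, such that $|U(t)|_k\leqslant C_k|U_0|_k$. Two solutions which are continuous in $Y^{\sigma_2}$ on an interval and agree at one time coincide, provided one of them stays small in $Y^{\sigma_2}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:an}, $X$ is analytic from $Y^{\sigma_j}$ to $Y^{\sigma_{j-1}}$ for $j\geqslant1$. By \eqref{lin0}, $\dd X(0)$ is an isomorphism between these spaces.

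\step{1}{The Hessian}
The form $Q_U(V,W)\defeq[\dd X(U)V,W]$ is symmetric by \eqref{skew}. For $U,U'$ small in $Y^{\sigma_1}$ we have
\[
|(Q_U-Q_{U'})(V,W)|\lesssim|U-U'|_1|V|_1|W|_{-1},
\]
and by symmetry the same bound holds with $V$ and $W$ exchanged. By interpolation,
\begin{equation}\label{Q}
|(Q_U-Q_{U'})(V,W)|\lesssim|U-U'|_1|V|_0|W|_0 .
\end{equation}
By \eqref{lin0}, $Q_0(V,V)$ is comparable to $|V|_0^2$. Hence so is $Q_U(V,V)$.

\step{2}{Existence}
Let $\Pi$ be the projection on the frequencies $|j|\leqslant n$, and let $U$ solve the ordinary differential equation $U_t=\Pi X(U)$, $U(0)=\Pi U_0$. The following bounds are uniform in $n$ and hold as long as $|U|_k$ is small. We claim that $|\partial_t^jU|_{k-j}$ is comparable to $|U|_k$ for $0\leqslant j\leqslant k$. Indeed, if this holds up to some $j<k$, the chain rule gives
\[
|\partial_t^{j+1}U-\dd X(0)\partial_t^jU|_{k-j-1}\lesssim\Big(\sum_{i\leqslant j}|\partial_t^iU|_{k-j}\Big)^2\lesssim|U|_k^2,
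\]
so it holds for $j+1$.

The function $V\defeq\partial_t^kU$ solves $V_t=\Pi\,\dd X(U)V+F$. Here $F$ is a sum of terms $\Pi\,\dd^pX(U)(\partial_t^{j_1}U,\dots,\partial_t^{j_p}U)$ with $p\geqslant2$ and $1\leqslant j_i<k$. All the arguments are $O(|U|_k)$ in $Y^{\sigma_1}$, so $|F|_0\lesssim|U|_k^2$. Moreover
\[
Q_U(V,\Pi\,\dd X(U)V)=[\Pi\,\dd X(U)V,\Pi\,\dd X(U)V]=0 .
\]
Together with \eqref{Q}, this gives
\[
\Big|\frac{\dd}{\dd t}Q_U(V,V)\Big|\lesssim|U_t|_1|V|_0^2+|F|_0|V|_0\lesssim Q_U(V,V)^{\frac32}.
\]
For small data, $U$ therefore exists on $[-1,1]$ and satisfies $|U|_k+|U_t|_{k-1}\lesssim|U_0|_k$. By Ascoli's theorem, as $n\to\infty$ a subsequence converges in $C^0([-1,1];Y^\sigma)$ for all $\sigma<\sigma_k$. The limit is the required solution.

\step{3}{Uniqueness}
By continuity and connectedness, it is enough to consider two solutions $U,U'$ which are both small in $Y^{\sigma_2}$. They are then $C^1$ in $Y^{\sigma_1}$. Their difference $V$ solves $V_t=\mathcal AV$, where $\mathcal A\defeq\int_0^1\dd X(U'+\tau V)\,\dd\tau$. The form $[\mathcal A\,\cdot,\cdot]$ is an average of the forms $Q$, so it is symmetric and $[\mathcal AV,V]$ is comparable to $|V|_0^2$. By \eqref{Q},
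\[
\frac{\dd}{\dd t}[\mathcal AV,V]=2[\mathcal AV,\mathcal AV]+O(|V|_0^2)=O(|V|_0^2).
\]
Gronwall's lemma gives $V=0$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AB} T. Alazard and P. Baldi. Gravity capillary standing water waves. \emph{Arch. Ration. Mech. Anal.}, 217, 2015.

\bibitem{Amb} D. M. Ambrose. Well-posedness of vortex sheets with surface tension. \emph{SIAM J. Math. Anal.}, 35, 2003.

\bibitem{BBGI} D. Bambusi, J. Bernier, B. Gr\'ebert and R. Imekraz. Almost global existence for Hamiltonian PDEs on compact manifolds. arXiv:2502.17969, 2025.

\bibitem{BG} D. Bambusi and B. Gr\'ebert. Birkhoff normal form for partial differential equations with tame modulus. \emph{Duke Math. J.}, 135, 2006.

\bibitem{BFG} J. Bernier, E. Faou and B. Gr\'ebert. Long time behavior of the solutions of NLW on the $d$-dimensional torus. \emph{Forum Math. Sigma}, 8, 2020.

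\bibitem{BD} M. Berti and J.-M. Delort. \emph{Almost global solutions of capillary-gravity water waves equations on the circle}. Lecture Notes of the Unione Matematica Italiana, Springer, 2018.

\bibitem{BMM} M. Berti, A. Maspero and F. Murgante. Hamiltonian Birkhoff normal form for gravity-capillary water waves with constant vorticity: almost global existence. \emph{Ann. PDE}, 10, 2024. arXiv:2212.12255.

\bibitem{Bir} G. D. Birkhoff. \emph{Dynamical systems}. American Mathematical Society, 1927.

\bibitem{CO} R. E. Caflisch and O. F. Orellana. Singular solutions and ill-posedness for the evolution of vortex sheets. \emph{SIAM J. Math. Anal.}, 20, 1989.

\bibitem{DS} J.-M. Delort and J. Szeftel. Long-time existence for small data nonlinear Klein-Gordon equations on tori and spheres. \emph{Int. Math. Res. Not.}, 2004.

\bibitem{FMM} R. Feola, R. Montalto and F. Murgante. Quasi-resonant normal form and quadratic lifespan for 3D gravity-capillary water waves. arXiv:2604.20968, 2026.

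\bibitem{HLS} T. Y. Hou, J. S. Lowengrub and M. J. Shelley. The long-time motion of vortex sheets with surface tension. \emph{Phys. Fluids}, 9, 1997.

\bibitem{IT} M. Ifrim and D. Tataru. Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. \emph{Nonlinearity}, 28, 2015.

\bibitem{Kato} T. Kato. \emph{Abstract differential equations and nonlinear mixed problems}. Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1985.

\bibitem{Lew} H. R. Lewis. Class of exact invariants for classical and quantum time-dependent harmonic oscillators. \emph{J. Math. Phys.}, 9, 1968.

\bibitem{Mon} R. Montalto. On the growth of Sobolev norms for a class of linear Schr\"odinger equations on the torus with superlinear dispersion. arXiv:1706.09704, 2017.

\bibitem{MRS24} F. Murgante, E. Roulley and S. Scrobogna. Steady vortex sheets in presence of surface tension. arXiv:2410.12612, 2024.

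\bibitem{MRS25} F. Murgante, E. Roulley and S. Scrobogna. Long-time dynamics for the Kelvin-Helmholtz equations close to circular vortex sheets. arXiv:2504.16861, 2025.

\bibitem{SZ} J. Shatah and C. Zeng. Invariant manifolds for capillary waves and a class of quasilinear PDEs. arXiv:2602.17844, 2026.

\bibitem{Tao} T. Tao. Global regularity of wave maps II. Small energy in two dimensions. \emph{Comm. Math. Phys.}, 224, 2001.

\end{thebibliography}
\end{footnotesize}

\end{document}
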